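\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}

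\title[Galois covers of Fano manifolds]{Galois covers of Fano manifolds and a question of Peternell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the finite morphisms $f:X\to Y$ between Fano $n$-folds of Picard number one whose function field extension is a tower of Galois extensions. For these morphisms we answer, in every dimension, Peternell's question whether the index of $X$ is at most that of $Y$. In fact, if the ample generator of $Y$ pulls back to $q$ times that of $X$, then the coindex of $X$ is at least $q$ times that of $Y$. We classify the Galois covers attaining equality, and we prove the optimal bound $\deg f\le n^n$ when $Y\not\cong\PP^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\C$.

\medskip

We call a finite surjective morphism $f:X\to Y$ of normal varieties an \emph{iterated Galois cover} if there is a tower of fields
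$$\C(X)=K_0\supset K_1\supset\cdots\supset K_s=\C(Y)$$
in which every $K_{i-1}/K_i$ is Galois. No condition is imposed on the singularities of the intermediate varieties. Galois covers and towers of radical extensions are of this kind. So are covers with nilpotent monodromy group, since every subgroup of a finite nilpotent group is subnormal.

We say that a smooth projective variety $X$ of dimension $n\ge1$ is \emph{admissible} if it is simply connected and $\Pic(X)\cong\Z$. Fano manifolds of Picard number one are admissible, and so are smooth complete intersections of dimension at least three. Let $H_X$ be the ample generator of $\Pic(X)$. The \emph{index} $i(X)\in\Z$ and the \emph{coindex} $c(X)$ are defined by
$$-K_X\sim i(X)H_X,\qquad c(X)=n+1-i(X).$$
The section ring $S(X)$ and the polynomial $h_X\in\Z[t]$ are defined by
$$S(X)=\bigoplus_{m\ge0}H^0(X,mH_X),\qquad \sum_{m\ge0}h^0(X,mH_X)\,t^m=\frac{h_X(t)}{(1-t)^{n+1}}.$$
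If $f:X\to Y$ is a finite surjective morphism of admissible manifolds and $f^*H_Y\sim qH_X$, we regard $S(Y)$ as a graded subring of $S(X)$, concentrated in degrees divisible by $q$. Our structure theorem says that, for an iterated Galois cover, this ring extension is assembled from linear pseudoreflection groups.

\begin{theorem}\label{thm:structure}
Let $f:X\to Y$ be an iterated Galois cover of admissible $n$-folds, with $f^*H_Y\sim qH_X$. Then the following hold.
\begin{enumerate}
\item[(1)] There is a chain of graded factorial rings
$$S(X)=B_0\supset B_1\supset\cdots\supset B_s=S(Y)$$
with $B_i=B_{i-1}^{\Gamma_i}$, where $\Gamma_i$ is a finite group of graded automorphisms of $B_{i-1}$. The group $\Gamma_i$ acts faithfully, as a pseudoreflection group, on a finite-dimensional graded subspace $W_i\subset B_{i-1}$, and
$$B_{i-1}\cong B_i\otimes_{\Sym(W_i)^{\Gamma_i}}\Sym(W_i).$$
In particular, $S(X)$ is a free $S(Y)$-module.
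\item[(2)] If $f$ is Galois, one can take $s=1$, and the Galois group is $\Gamma_1/\mu_q$.
\item[(3)] There is a product $\Theta$ of cyclotomic polynomials such that
$$h_X(t)=h_Y(t^q)\,\Theta(t),\qquad \deg\Theta=c(X)-q\,c(Y),\qquad \deg f=q^n\,\Theta(1).$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:credit}
Several ingredients of the proof have precedents. Luo and Zhang \cite[Lemma~3.1]{LZ26} lift the group of a Galois cover $\PP^n\to\PP^n$ to a pseudoreflection group on the affine cone. Jiang and Luo \cite{JL26} extend this lifting to Cox rings and use it to compare Cox relations along a Galois endomorphism. Freeness of a ring over the invariants of a group generated by generalized reflections goes back to Hochster and Eagon \cite{HE71} and Avramov \cite{Avr82}. Proposition~\ref{prop:reflection} below is a graded form of these results, which we prove directly. We also compare poles of Hilbert series at roots of unity, as Springer does for linear groups \cite{Spr74}. Our contribution is the passage to towers, part (3), and the consequences that follow.
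\end{remark}

\medskip

Our main application concerns the following question, recorded in the introduction of \cite{Ame04}.

\begin{question}[Peternell]\label{ques:Peternell}
Let $f:X\to Y$ be a finite surjective morphism between Fano manifolds of Picard number one. Is $i(X)\le i(Y)$?
\end{question}

For threefolds this was studied by Schuhmann, Amerik and Iliev \cite{Sch99,Ame97,IS00}, using the classification. In arbitrary dimension the answer is positive when $X$ is a projective space \cite{Laz84}, a quadric \cite{PS89} or, more generally, a rational homogeneous space \cite{HM99}. Galois covers of Fano manifolds were studied by Aprodu, Kebekus and Peternell \cite{AKP08}. We answer Question~\ref{ques:Peternell} for all iterated Galois covers, with a stronger inequality.

\begin{theorem}\label{thm:index}
Let $f:X\to Y$ be an iterated Galois cover of admissible $n$-folds, with $f^*H_Y\sim qH_X$. Then
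$$c(X)\ge q\,c(Y).$$
In particular $i(X)\le i(Y)$. Moreover, $i(X)<i(Y)$ unless $f$ is an isomorphism or $X\cong Y\cong\PP^n$.
\end{theorem}

We assume nothing about the sections of $H_X$ and $H_Y$, or about rational curves. When $X=Y$ and $f$ is Galois, Theorem~\ref{thm:index} recovers the characterization of $\PP^n$ by Jiang and Luo \cite[Theorem~1.5]{JL26}, which is the closest earlier result that we know.

For $n\ge3$, equality occurs for all values of $q$ and $c(Y)$; see Example~\ref{ex:sharp}. The extremal Galois covers are classified as follows.

\begin{theorem}\label{thm:equality}
Let $f:X\to Y$ be a Galois cover of admissible $n$-folds, with group $G\ne1$ and $f^*H_Y\sim qH_X$. Then $c(X)=q\,c(Y)$ if and only if there is a Cartesian square of finite morphisms
$$
\begin{CD}
X @>{\varphi}>> \PP^n\\
@V{f}VV @VV{g}V\\
Y @>{\pi}>> \PP^n
\end{CD}
$$
in which $g$ is Galois, $\varphi^*\SO(1)\cong\SO(H_X)$ and $\pi^*\SO(1)\cong\SO(H_Y)$. In this case $G=\Gamma/\mu_q$, where $\Gamma\subset\GL(n+1,\C)$ is a product of groups from the list in Theorem~\ref{thm:equal-degree}.
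\end{theorem}

Neither smoothness nor the condition on the Picard number can be dropped from Theorem~\ref{thm:index}.

\begin{example}
The quadric cone $\PP(1,1,2)$ is a double cover of $\PP^2$. Its class group is $\Z$, and its anticanonical class is four times the generator, whereas $i(\PP^2)=3$. If $Q^4$ is a smooth quadric fourfold, then $\PP^3\times Q^4$ is a double cover of $\PP^3\times\PP^4$. Both have Picard number two, and their Fano indices are $4$ and $1$.
\end{example}

\medskip

Our second application is to the degree of $f$. It is expected that, for a Fano manifold $Y\not\cong\PP^n$ of Picard number one, the degrees of finite morphisms onto $Y$ from a fixed manifold of Picard number one are bounded. See \cite{Ame97,ARV99,HM03,SZ22} for cases in which this is known. For iterated Galois covers we obtain an explicit bound.

\begin{theorem}\label{thm:degree}
Let $f:X\to Y$ be an iterated Galois cover of admissible $n$-folds, with $f^*H_Y\sim qH_X$. Then
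$$\deg f\le q^n\,2^{c(X)-q\,c(Y)}.$$
If $Y\not\cong\PP^n$, then $q\le c(X)$. If in addition $X$ is Fano, then
$$\deg f\le n^n.$$
This bound is attained for every $n\ge3$, and only when $Y$ is a quadric, $i(X)=1$ and $q=n$.
\end{theorem}

We do not settle Question~\ref{ques:Peternell} for arbitrary finite morphisms. Our argument needs factorial cones, and the cone over a Galois closure need not be factorial. The results above lead to a stronger form of the question.

\begin{question}
Let $f:X\to Y$ be a finite surjective morphism between Fano manifolds of Picard number one, with $f^*H_Y\sim qH_X$. Is $c(X)\ge q\,c(Y)$?
\end{question}

\section{Preliminaries}

In this section and the next, the letters $A,B,R,S$ denote normal domains of finite type over $\C$. A \emph{graded} ring is graded by the nonnegative integers and has degree zero part $\C$. We write $P_B(t)$ for the Hilbert series of a graded ring $B$.

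\subsection{Pseudoreflection groups}

Let $W$ be a vector space of finite dimension $r$. A \emph{pseudoreflection} is an element $\gamma\in\GL(W)$ of finite order such that $\gamma-1$ has rank one. A \emph{pseudoreflection group} is a finite group generated by such elements.

\begin{theorem}[\cite{ST54,Che55}]\label{thm:CST}
Let $\Gamma\subset\GL(W)$ be a pseudoreflection group. Then $\Sym(W)^\Gamma$ is a polynomial ring on homogeneous generators $\Phi_1,\dots,\Phi_r$, and $\Sym(W)$ is a graded free module of rank $|\Gamma|$ over it. If $d_j=\deg\Phi_j$, then $\Gamma$ contains exactly $\sum_j(d_j-1)$ pseudoreflections.
\end{theorem}

The $d_j$ are the \emph{degrees} of $\Gamma$. They are all at least $2$ when $W^\Gamma=0$. The following consequence of the Shephard--Todd classification is used only for the last sentence of Theorem~\ref{thm:equality}.

\begin{theorem}[{\cite[Theorem~2.3]{LZ26}}]\label{thm:equal-degree}
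An irreducible pseudoreflection group with all degrees equal to $q>1$ is either $\mu_q$, of rank one, or one of the following groups of rank two: $G(q,2,2)$ with $q\ge4$ even, $G_7$ with $q=12$, $G_{11}$ with $q=24$, or $G_{19}$ with $q=60$.
\end{theorem}

\subsection{Quasi-\'etale extensions}

\begin{definition}
A finite extension $A\subset B$ is \emph{Galois} if the extension of fraction fields is Galois. It is \emph{quasi-\'etale} if it is unramified at every prime of height one. We call $B$ \emph{$1$-connected} if it has no nontrivial quasi-\'etale extension.

A \emph{reflection} of $B$ is a $\C$-algebra automorphism $\gamma\ne1$ of finite order such that $(\gamma-1)B\subset\mathfrak p$ for some prime $\mathfrak p$ of height one.
\end{definition}

Thus the reflections in a finite group of automorphisms are the nontrivial elements of the inertia groups of the height one primes. We use two standard facts from ramification theory. All extensions are taken inside a fixed algebraically closed field.
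\begin{enumerate}
\item[(R1)] If $A\subset A'$ is quasi-\'etale and $A\subset B$ is finite, then the normalization of $B$ in $\Frac(A')\Frac(B)$ is quasi-\'etale over $B$. In particular, $A'\subset B$ if $B$ is $1$-connected.
\item[(R2)] Let $\Gamma'\subset\Gamma$ be finite groups of automorphisms of $B$. Then $B^\Gamma\subset B^{\Gamma'}$ is quasi-\'etale if and only if $\Gamma'$ contains every reflection in $\Gamma$.
\end{enumerate}

\begin{lemma}\label{lem:invariants}
Let $B$ be factorial and $1$-connected, and let $\Gamma$ be a finite group generated by reflections of $B$. Then $B^\Gamma$ is factorial and $1$-connected.
\end{lemma}

\begin{proof}
By (R1), a quasi-\'etale extension of $B^\Gamma$ is contained in $B$. Hence it equals $B^{\Gamma'}$ for some $\Gamma'\subset\Gamma$, and (R2) gives $\Gamma'=\Gamma$. So $B^\Gamma$ is $1$-connected.

Let $D$ be a Weil divisor on $\Spec B^\Gamma$ and put $m=|\Gamma|$. The pullback of $D$ to $\Spec B$ is principal. Taking the norm of an equation, we get $mD=\dv(u)$ with $u\in\Frac(B^\Gamma)$. Every coefficient of $\dv(u)$ is divisible by $m$, so adjoining $u^{1/m}$ and normalizing gives a quasi-\'etale extension of $B^\Gamma$. This extension is trivial. Hence $D=\dv(u^{1/m})$ is principal.
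\end{proof}

\begin{lemma}\label{lem:Galois}
Let $A'\subset A$ be Galois and let $A\subset B$ be quasi-\'etale, with $B$ $1$-connected. Then $A'\subset B$ is Galois. If $B$ is graded and $A'$ is a graded subring, then the Galois group preserves the grading of $B$.
\end{lemma}

\begin{proof}
Let $\iota$ be an embedding of $\Frac B$ over $\Frac A'$ into the ambient field. Then $\iota(A)=A$, so $\iota(B)$ is quasi-\'etale over $A$. By (R1), $\iota(B)\subset B$. This proves the first assertion.

In the graded case, $\C^*$ acts on $B$ and preserves $A'$, so it normalizes the Galois group. A divisible group has no nontrivial action on a finite set. Hence $\C^*$ commutes with the Galois group.
\end{proof}

Let $A\subset B$ be a finite extension of graded rings, with $B$ factorial. Its ramification divisor $\sum_{\mathfrak p}(e_{\mathfrak p}-1)[\mathfrak p]$ is $\C^*$-invariant, so it is cut out by a homogeneous element of $B$, unique up to a scalar. We denote the degree of this element by $\varrho(B/A)$. Ramification indices are multiplicative, and $ee'-1=(e-1)+e(e'-1)$. Therefore
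\begin{equation}\label{eq:additive}
\varrho(B/A')=\varrho(B/A)+\varrho(A/A')
\end{equation}
for finite extensions $A'\subset A\subset B$ of graded factorial rings.

\subsection{Section rings}

For an admissible manifold $X$, let $U_X$ be the complement of the vertex in $\Spec S(X)$. It is the $\C^*$-bundle over $X$ associated with $-H_X$, and the vertex has codimension $n+1\ge2$.

\begin{lemma}\label{lem:section-ring}
Let $X$ and $Y$ be admissible $n$-folds.
\begin{enumerate}
\item[(1)] The ring $S(X)$ is factorial and $1$-connected.
\item[(2)] The series $h_X(t)=(1-t)^{n+1}P_{S(X)}(t)$ is a polynomial, and $h_X(1)=H_X^n>0$.
\item[(3)] If $f:X\to Y$ is finite and surjective with $f^*H_Y\sim qH_X$, then $S(X)$ is finite over $S(Y)$ and
$$\varrho\bigl(S(X)/S(Y)\bigr)=q\,i(Y)-i(X).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Cl(S(X))=\Pic(X)/\Z H_X=0$, so $S(X)$ is factorial. By the Lefschetz $(1,1)$-theorem, $c_1(H_X)$ is indivisible in $H^2(X,\Z)=\Hom(\pi_2(X),\Z)$. Hence the boundary map $\pi_2(X)\to\pi_1(\C^*)$ of the bundle $U_X\to X$ is surjective, and $U_X$ is simply connected. By purity of the branch locus, a quasi-\'etale extension of $S(X)$ is \'etale over the smooth variety $U_X$. It is therefore trivial. This proves (1).

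For $m\gg0$, the function $h^0(X,mH_X)$ is a polynomial in $m$ with leading term $H_X^nm^n/n!$. This gives (2).

In (3), finiteness holds because $f$ is finite and $H_Y$ is ample. In local trivializations, the map $U_X\to U_Y$ has the form $(x,z)\mapsto(f(x),u(x)z^q)$ with $u$ a unit. So its ramification divisor is the inverse image of the ramification divisor of $f$. The latter is linearly equivalent to $K_X-f^*K_Y\sim(q\,i(Y)-i(X))H_X$.
\end{proof}

\begin{theorem}[Kobayashi--Ochiai \cite{KO73}]\label{thm:KO}
Let $X$ be an admissible $n$-fold. Then $c(X)\ge0$. If $c(X)=0$, then $X\cong\PP^n$. If $c(X)=1$, then $X$ is a quadric.
\end{theorem}

\section{Proof of Theorem~\ref{thm:structure}}

We first treat a single quotient. Let $B$ be a graded factorial ring, and let $\Gamma$ be a finite group of graded automorphisms of $B$ which is generated by reflections.

Let $\gamma\in\Gamma$ be a reflection, with $(\gamma-1)B\subset\mathfrak p$. The prime $\mathfrak p$ is minimal over the nonzero homogeneous ideal generated by $(\gamma-1)B$, so it is homogeneous. Thus $\mathfrak p=\alpha B$ for a homogeneous prime element $\alpha$ of positive degree. We call $\alpha$ a \emph{root} of $\gamma$.

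\begin{lemma}\label{lem:roots}
Let $\gamma\in\Gamma$ be a reflection with root $\alpha$.
\begin{enumerate}
\item[(1)] An element of $\Gamma$ which fixes $\alpha$ and acts trivially on $B/\alpha B$ is the identity.
\item[(2)] We have $\gamma\alpha=\zeta\alpha$ with $\zeta\in\C^*\setminus\{1\}$, and every root of $\gamma$ is a scalar multiple of $\alpha$.
\item[(3)] If $\beta$ is a root of a reflection $\delta\in\Gamma$, then $\gamma\beta-\beta\in\C\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element as in (1) acts trivially on every $\alpha^kB/\alpha^{k+1}B$. Hence it is unipotent on each graded piece of $B$. It has finite order, so it is the identity.

Since $\gamma\alpha-\alpha\in\alpha B$ and $\gamma$ preserves degrees, $\gamma\alpha=\zeta\alpha$ for a scalar $\zeta$. By (1), $\zeta\ne1$. Any root of $\gamma$ divides $\gamma\alpha-\alpha=(\zeta-1)\alpha$, so it is a scalar multiple of the prime element $\alpha$. This proves (2).

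For (3), note that $\gamma\beta-\beta$ lies in $\alpha B$ and is homogeneous of degree $\deg\beta$. This settles the case $\deg\beta\le\deg\alpha$. Suppose that $\deg\beta>\deg\alpha$. The same reasoning gives $\delta\alpha=\alpha$. Then $\delta\gamma\delta^{-1}$ acts trivially on $B/\alpha B$ and multiplies $\alpha$ by $\zeta$. Applying (1) to $\delta\gamma\delta^{-1}\gamma^{-1}$, we find that $\gamma$ and $\delta$ commute. So $\gamma\beta$ is a root of $\gamma\delta\gamma^{-1}=\delta$, and $\gamma\beta=\lambda\beta$ for a scalar $\lambda$, by (2). Now $(\lambda-1)\beta\in\alpha B$, while $\alpha$ and $\beta$ are prime elements of different degrees. Hence $\lambda=1$.
\end{proof}

\begin{proposition}\label{prop:reflection}
Let $W\subset B$ be the span of the roots of all reflections in $\Gamma$, and put $r=\dim W$.
\begin{enumerate}
\item[(1)] The group $\Gamma$ acts faithfully on $W$ as a pseudoreflection group, and $W^\Gamma=0$.
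\item[(2)] The natural map $B^\Gamma\otimes_{\Sym(W)^\Gamma}\Sym(W)\to B$ is an isomorphism.
\item[(3)] Let $W(a)$ be the part of $W$ of degree $a$. The ring $\Sym(W)^\Gamma$ has free generators $\Phi_j\in\Sym^{d_j}W(a_j)$ with $d_j\ge2$, for $1\le j\le r$, and
$$\frac{P_B(t)}{P_{B^\Gamma}(t)}=\prod_{j=1}^r\frac{1-t^{a_jd_j}}{1-t^{a_j}}.$$
This is a product of cyclotomic polynomials, and its degree is $\varrho(B/B^\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $W$ is graded, and it is finite-dimensional by Lemma~\ref{lem:roots}(2). It is $\Gamma$-stable, because a conjugate of a reflection is a reflection. By Lemma~\ref{lem:roots}(2) and (3), a reflection $\gamma$ with root $\alpha$ satisfies
\begin{equation}\label{eq:rank-one}
(\gamma-1)W=\C\alpha.
\end{equation}
So it acts on $W$ as a pseudoreflection. The average of a root over $\Gamma$ is zero, hence $W^\Gamma=0$.

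Every reflection acts trivially on $B/WB$, and therefore so does $\Gamma$. Thus each element of $B$ is congruent to its average modulo $WB$, that is, $B=B^\Gamma+WB$. As $W$ lies in positive degrees, induction on the degree gives
\begin{equation}\label{eq:generation}
B=B^\Gamma[W].
\end{equation}
In particular, $\Gamma$ acts faithfully on $W$. This proves (1).

The map in (2) is surjective by \eqref{eq:generation}. Its source is a free $B^\Gamma$-module of rank $|\Gamma|$ by Theorem~\ref{thm:CST}, and its target has rank $|\Gamma|$. So the kernel is a torsion submodule of a free module, and it vanishes. This proves (2).

By \eqref{eq:rank-one}, a reflection with a root of degree $a$ acts trivially on $W(b)$ for $b\ne a$. Hence $\Gamma=\prod_a\Gamma(a)$, where $\Gamma(a)\subset\GL(W(a))$ is a pseudoreflection group. Theorem~\ref{thm:CST}, applied to each factor, gives the generators $\Phi_j$, and exactly $\dim W(a)$ of the $a_j$ are equal to $a$. With the grading induced from $B$, the rings $\Sym(W)$ and $\Sym(W)^\Gamma$ have Hilbert series $\prod_j(1-t^{a_j})^{-1}$ and $\prod_j(1-t^{a_jd_j})^{-1}$. The formula for $P_B/P_{B^\Gamma}$ now follows from (2) and the freeness of $\Sym(W)$ over $\Sym(W)^\Gamma$.

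It remains to compute the degree. Suppose that $\gamma\in\Gamma$ is a pseudoreflection of $W$, say $(\gamma-1)W=\C w$. Then $(\gamma-1)B\subset wB$ by \eqref{eq:generation}, so $\gamma$ is a reflection of $B$. Together with \eqref{eq:rank-one}, this shows that the reflections with a root of degree $a$ are exactly the pseudoreflections in $\Gamma(a)$. The ramification index at a height one prime is the order of its inertia group. Hence the ramification divisor of $B^\Gamma\subset B$ is cut out by $\prod_\gamma\alpha_\gamma$, where $\gamma$ runs over the reflections and $\alpha_\gamma$ is a root of $\gamma$. By the last assertion of Theorem~\ref{thm:CST}, this product has degree $\sum_ja_j(d_j-1)$, as required.
\end{proof}

Next we replace the given tower of fields by a tower of quotients of this kind.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $S=S(X)$ and $R=S(Y)$. All degrees refer to the grading of $S$. Choose nonzero homogeneous elements $\tau\in\Frac S$ of degree $1$ and $\sigma\in\Frac R$ of degree $q$. Then
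$$\Frac S=K_0(\tau),\qquad\Frac R=K_s(\sigma),\qquad\sigma/\tau^q\in K_0.$$
Let $A_i$ be the integral closure of $R$ in $K_i(\sigma)$. These fields are $\C^*$-stable, so
$$S\supset A_0\supset A_1\supset\cdots\supset A_s=R$$
is a chain of graded rings. Since $\sigma$ is transcendental over $K_0$, each extension $A_i\subset A_{i-1}$ is Galois. Moreover $A_0=S^{\mu_q}$, where $\mu_q\subset\C^*$ acts through the grading.

We construct by induction graded rings $B_i$ with $A_i\subset B_i\subset S$ such that
\begin{equation}\label{eq:induction}
B_i\text{ is factorial, $1$-connected, and quasi-\'etale over }A_i.
\end{equation}
Take $B_0=S$. It satisfies \eqref{eq:induction} by Lemma~\ref{lem:section-ring}(1) and because $\mu_q$ acts freely on $U_X$. Suppose that $B_{i-1}$ is given. By Lemma~\ref{lem:Galois}, it is Galois over $A_i$, and the Galois group $\widetilde\Gamma_i$ preserves its grading. Let $\Gamma_i\subset\widetilde\Gamma_i$ be the subgroup generated by the reflections, and set $B_i=B_{i-1}^{\Gamma_i}$. Then \eqref{eq:induction} holds by Lemma~\ref{lem:invariants} and (R2).

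The ring $A_s=R$ is $1$-connected by Lemma~\ref{lem:section-ring}(1), so $B_s=R$. Applying Proposition~\ref{prop:reflection} to each pair $(B_{i-1},\Gamma_i)$ proves (1).

\medskip

If $f$ is Galois with group $G$, we take $s=1$. Then $R=S^{\Gamma_1}$ and $|\Gamma_1|=[\Frac S:\Frac R]=q|G|$. The action on $X=\Proj S$ gives a homomorphism $\Gamma_1\to G$. Its kernel is the Galois group of $K_0(\tau)$ over $K_0(\sigma)$, which is $\mu_q$. Comparing orders proves (2).

\medskip

For (3), put
$$Q(t)=\frac{P_S(t)}{P_R(t)}=\prod_{i=1}^s\frac{P_{B_{i-1}}(t)}{P_{B_i}(t)}.$$
By Proposition~\ref{prop:reflection}(3), $Q$ is a product of cyclotomic polynomials. By \eqref{eq:additive} and Lemma~\ref{lem:section-ring}(3),
\begin{equation}\label{eq:degQ}
\deg Q=\varrho(S/R)=q\,i(Y)-i(X).
\end{equation}
On the other hand, $P_S(t)=h_X(t)/(1-t)^{n+1}$ and $P_R(t)=h_Y(t^q)/(1-t^q)^{n+1}$. Therefore
\begin{equation}\label{eq:series}
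h_X(t)\,(1+t+\cdots+t^{q-1})^{n+1}=h_Y(t^q)\,Q(t).
\end{equation}
By Lemma~\ref{lem:section-ring}(2), this is an identity of polynomials, and $h_Y(t^q)$ takes the nonzero value $H_Y^n$ at every $q$-th root of unity. So $h_Y(t^q)$ is coprime to $1+t+\cdots+t^{q-1}$. It follows that
\begin{equation}\label{eq:Theta}
Q(t)=(1+t+\cdots+t^{q-1})^{n+1}\,\Theta(t)
\end{equation}
for a product $\Theta$ of cyclotomic polynomials. Now \eqref{eq:series} gives $h_X(t)=h_Y(t^q)\Theta(t)$, and \eqref{eq:degQ} gives
$$\deg\Theta=q\,i(Y)-i(X)-(n+1)(q-1)=c(X)-q\,c(Y).$$
Finally, $\deg f=q^nH_X^n/H_Y^n=q^n\Theta(1)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:index} and~\ref{thm:equality}}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Theorem~\ref{thm:structure}(3), $c(X)-q\,c(Y)=\deg\Theta\ge0$. Since $c(Y)\ge0$ by Theorem~\ref{thm:KO}, we get
$$c(X)\ge q\,c(Y)\ge c(Y),$$
and so $i(X)\le i(Y)$.

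Suppose that $i(X)=i(Y)$. Then $\Theta=1$ and $(q-1)c(Y)=0$. If $q=1$, then $\deg f=q^n\Theta(1)=1$, and $f$ is an isomorphism. Otherwise $c(X)=c(Y)=0$, and $X\cong Y\cong\PP^n$ by Theorem~\ref{thm:KO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Suppose first that the square exists. Then $g^*\SO(1)\cong\SO(q)$, so the relative dualizing sheaf of $g$ is $\SO((n+1)(q-1))$. The relative dualizing sheaf of a finite flat morphism commutes with base change. Hence $q\,i(Y)-i(X)=(n+1)(q-1)$, that is, $c(X)=q\,c(Y)$.

\medskip

Conversely, assume that $c(X)=q\,c(Y)$. By Theorem~\ref{thm:structure},
\begin{equation}\label{eq:tensor}
S(X)=S(Y)\otimes_{\Sym(W)^\Gamma}\Sym(W),\qquad G=\Gamma/\mu_q,
\end{equation}
with $\Gamma$ and $W$ as in Proposition~\ref{prop:reflection}. We keep the notation $r,a_j,d_j,\Phi_j$ of that proposition. Since $G\ne1$, we have $r\ge1$. An element $\lambda\in\mu_q\subset\Gamma$ multiplies the invariant $\Phi_j$ by $\lambda^{a_jd_j}$, so $q$ divides $a_jd_j$.

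As $\Theta=1$, equation \eqref{eq:Theta} reads
$$(1-t)^{n+1}\prod_{j=1}^r(1-t^{a_jd_j})=(1-t^q)^{n+1}\prod_{j=1}^r(1-t^{a_j}).$$
A product of factors $1-t^m$ determines the multiset of the exponents $m$, as one sees by looking at its lowest nonconstant term and arguing by induction. The largest of the numbers $a_jd_j$ exceeds every $a_k$, so it must equal $q$. Hence $a_jd_j=q$ and $a_j<q$ for all $j$; in particular $q>1$. Comparing the two multisets again, we obtain
$$r=n+1,\qquad a_j=1,\qquad d_j=q\quad\text{for all }j.$$
Thus $W\subset H^0(X,H_X)$ has dimension $n+1$, and all degrees of $\Gamma$ are equal to $q$. A pseudoreflection group is the product of its irreducible factors, so Theorem~\ref{thm:equal-degree} gives the last assertion of the theorem.

The forms $\Phi_1,\dots,\Phi_{n+1}$ define the quotient morphism
$$g:\PP^n=\Proj\Sym(W)\longrightarrow\Proj\Sym(W)^\Gamma=\PP^n,$$
which is Galois with group $\Gamma/\mu_q$ (cf. \cite[Lemma~3.1(4)]{LZ26}). Let $u_j\in H^0(Y,H_Y)$ be the image of $\Phi_j$ in $S(Y)$. By \eqref{eq:tensor}, a point of $\Spec S(X)$ at which $W$ vanishes is fixed by $\mu_q$. Since $q>1$ and $\mu_q$ acts freely on $U_X$, this point is the vertex. So $W$ has no base point on $X$. The $\Phi_j$ vanish simultaneously only at the origin, so the $u_j$ have no common zero on $Y$. We obtain morphisms $\varphi:X\to\PP^n$ and $\pi:Y\to\PP^n$ with $g\circ\varphi=\pi\circ f$. They are finite because $H_X$ and $H_Y$ are ample.

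Let $V$ and $V'$ be the complements of the origins in $\Spec\Sym(W)$ and $\Spec\Sym(W)^\Gamma$. Then $U_Y=Y\times_{\PP^n}V'$, and \eqref{eq:tensor} gives
$$U_X=U_Y\times_{V'}V=Y\times_{\PP^n}V.$$
Dividing by $\C^*$ shows that the square is Cartesian.
\end{proof}

\section{Degrees of iterated Galois covers}

We begin with examples showing that the inequalities in Theorems~\ref{thm:index} and~\ref{thm:degree} are sharp. By the Lefschetz theorems for weighted projective spaces \cite{Mor75,Dol82}, a smooth hypersurface of dimension $n\ge3$ in $\PP(1,\dots,1,q)$ which avoids the point $[0:\cdots:0:1]$ is simply connected, and its Picard group is generated by $\SO(1)$.

\begin{example}\label{ex:sharp}
Fix $n\ge3$, $q\ge1$ and $c\ge0$, and consider
\begin{align*}
X&=\{y^{c+1}=x_0^{q(c+1)}+\cdots+x_n^{q(c+1)}\}\subset\PP(1^{n+1},q),\\
Y&=\{y^{c+1}=u_0^{c+1}+\cdots+u_n^{c+1}\}\subset\PP^{n+1}.
\end{align*}
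Both are admissible. The substitution $u_j=x_j^q$ defines a Galois cover $f:X\to Y$ with group $(\mu_q)^{n+1}/\mu_q$ and $f^*H_Y\sim qH_X$. By adjunction, $c(Y)=c$ and $c(X)=qc$. Moreover $\deg f=q^n$.

For $c=1$ and $q=n$, the manifold $X$ is a double cover of $\PP^n$ branched along a hypersurface of degree $2n$. It is Fano of index one, and it is a Galois cover of the quadric of degree $n^n$.
\end{example}

\begin{example}
Let $Y\subset\PP^{n+1}$ be as above, and let $F_1,\dots,F_k$ be general quadratic forms on $\PP^{n+1}$. Adding the equations $z_j^2=F_j$ to that of $Y$ gives a smooth complete intersection $X\subset\PP^{n+1+k}$. The projection $X\to Y$ is Galois of degree $2^k$, with $q=1$ and $c(X)=c(Y)+k$. So the base $2$ in Theorem~\ref{thm:degree} cannot be lowered.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The polynomial $\Theta$ of Theorem~\ref{thm:structure}(3) is monic, and all its roots have absolute value one. Hence $\Theta(1)\le2^{\deg\Theta}$, and
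$$\deg f=q^n\Theta(1)\le q^n\,2^{c(X)-q\,c(Y)}.$$
Assume that $Y\not\cong\PP^n$. Then $c(Y)\ge1$ by Theorem~\ref{thm:KO}, so $q\le c(X)$ by Theorem~\ref{thm:index}.

Assume further that $X$ is Fano. Then $q\le c(X)\le n$. The function $x^n2^{n-x}$ is strictly increasing on $[1,n]$, because its logarithmic derivative $n/x-\log2$ is positive there. Therefore
$$\deg f\le q^n\,2^{c(X)-q\,c(Y)}\le q^n\,2^{n-q}\le n^n.$$
Equality forces $q=n$, $c(X)=n$ and $c(Y)=1$. In that case $i(X)=1$, and $Y$ is a quadric by Theorem~\ref{thm:KO}. Example~\ref{ex:sharp} shows that equality occurs for every $n\ge3$.
\end{proof}

\begin{thebibliography}{ARV99}

\bibitem[Ame97]{Ame97} E.~Amerik, \emph{Maps onto certain Fano threefolds}, Doc. Math. \textbf{2} (1997), 195--211.

\bibitem[Ame04]{Ame04} E.~Amerik, \emph{Some remarks on morphisms between Fano threefolds}, Doc. Math. \textbf{9} (2004), 471--486; arXiv:math/0405187.

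\bibitem[ARV99]{ARV99} E.~Amerik, M.~Rovinsky and A.~Van de Ven, \emph{A boundedness theorem for morphisms between threefolds}, Ann. Inst. Fourier \textbf{49} (1999), 405--415.

\bibitem[AKP08]{AKP08} M.~Aprodu, S.~Kebekus and T.~Peternell, \emph{Galois coverings and endomorphisms of projective varieties}, Math. Z. \textbf{260} (2008), 431--449.

\bibitem[Avr82]{Avr82} L.~L.~Avramov, \emph{Pseudoreflection group actions on local rings}, Nagoya Math. J. \textbf{88} (1982), 161--180.

\bibitem[Che55]{Che55} C.~Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

\bibitem[Dol82]{Dol82} I.~Dolgachev, \emph{Weighted projective varieties}, in: Group actions and vector fields, Lecture Notes in Math. \textbf{956}, Springer, 1982, 34--71.

\bibitem[HE71]{HE71} M.~Hochster and J.~A.~Eagon, \emph{Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. \textbf{93} (1971), 1020--1058.

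\bibitem[HM99]{HM99} J.-M.~Hwang and N.~Mok, \emph{Holomorphic maps from rational homogeneous spaces of Picard number 1 onto projective manifolds}, Invent. Math. \textbf{136} (1999), 209--231.

\bibitem[HM03]{HM03} J.-M.~Hwang and N.~Mok, \emph{Finite morphisms onto Fano manifolds of Picard number 1 which have rational curves with trivial normal bundles}, J. Algebraic Geom. \textbf{12} (2003), 627--651.

\bibitem[IS00]{IS00} A.~Iliev and C.~Schuhmann, \emph{Tangent scrolls in prime Fano threefolds}, Kodai Math. J. \textbf{23} (2000), 411--431.

\bibitem[JL26]{JL26} Z.~Jiang and Y.~Luo, \emph{Varieties admitting polarized Galois endomorphisms}, arXiv:2610.05248.

\bibitem[KO73]{KO73} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Laz84]{Laz84} R.~Lazarsfeld, \emph{Some applications of the theory of positive vector bundles}, in: Complete intersections, Lecture Notes in Math. \textbf{1092}, Springer, 1984, 29--61.

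\bibitem[LZ26]{LZ26} Y.~Luo and D.-Q.~Zhang, \emph{Galois self-covers of projective spaces and essential dimensions}, arXiv:2606.10207.

\bibitem[Mor75]{Mor75} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem[PS89]{PS89} K.~H.~Paranjape and V.~Srinivas, \emph{Self maps of homogeneous spaces}, Invent. Math. \textbf{98} (1989), 425--444.

\bibitem[Sch99]{Sch99} C.~Schuhmann, \emph{Morphisms between Fano threefolds}, J. Algebraic Geom. \textbf{8} (1999), 221--244.

\bibitem[SZ22]{SZ22} F.~Shao and G.~Zhong, \emph{Boundedness of finite morphisms onto Fano manifolds with large Fano index}, arXiv:2211.16380.

\bibitem[ST54]{ST54} G.~C.~Shephard and J.~A.~Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[Spr74]{Spr74} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

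\end{thebibliography}

\end{document}
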